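\documentclass{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newcommand{\R}{\mathbf R}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\graph}{graph}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}{Fact}[section]

\begin{document}
\title{O-MINIMAL HAUPTVERMUTUNG FOR POLYHEDRA AND MANIFOLDS: A SHORT PROOF}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Shiota proved that a tame $C^0$ manifold is tamely homeomorphic to the interior of a compact PL manifold, which is unique up to PL homeomorphism (Theorem 1), and that the same holds in every o-minimal structure over an ordered field (Theorem 2). His proof rests on his o-minimal Hauptvermutung for compact polyhedra (Theorem 3) and on a theory of standard triangulations of noncompact sets.

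We prove all three theorems from textbook facts. One-point compactification reduces Theorems 1 and 2 to Theorem 3. For Theorem 3 we compare two triangulations through one auxiliary function, which has to be made PL only on a subset of the plane.
\end{abstract}
{\renewcommand{\thefootnote}{}
\footnotetext{2020 {\it Mathematics Subject Classification}. 03C64, 57Q15, 57Q25.\\
{\it Key words and phrases}. Definable manifolds; triangulation; Hauptvermutung; o-minimality.}}

\section{Introduction}

For a subset $X$ of $\R^k$, let $S(X)$ be the smallest collection of subsets of the spaces $\R^n$ that contains $X$ and all semialgebraic sets and is closed under Boolean operations, products and coordinate projections. Following Shiota \cite{S4}, we say that $X$ is {\it tame} if every subset of $\R$ in $S(X)$ has finitely many components, and that a map is tame if its graph is. A {\it tame $C^0$ manifold} is a tame set which is a topological manifold without boundary and has an atlas of tame charts. The main theorem of \cite{S4} is the following.

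\begin{theorem}
Every tame $C^0$ manifold $M$ is tamely homeomorphic to the interior of a compact PL manifold $N$, whose boundary is empty exactly when $M$ is compact. Any two such $N$ are PL homeomorphic.
\end{theorem}

There is a version over any ordered field $R$. An {\it o-minimal structure} over $R$ is a collection of subsets of the spaces $R^n$, called {\it definable}, which contains the semialgebraic sets, is closed under the operations above, and in which every definable subset of $R$ is a finite union of points and intervals. The field is then real closed. A map is definable if its graph is, and a definable set is {\it compact} if it is closed and bounded. A {\it definable $C^0$ manifold} of dimension $m$ is a definable set in which every point has a definable open neighborhood definably homeomorphic to an open subset of $R^m$. In this paper a {\it polyhedron} is a finite union of closed simplices, and a {\it semilinear set} is a finite union of relatively open simplices.

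\begin{theorem}
In any o-minimal structure over $R$, every definable $C^0$ manifold $M$ is definably homeomorphic to the interior of a compact PL manifold $N$, whose boundary is empty exactly when $M$ is compact. Any two such $N$ are PL homeomorphic.
\end{theorem}

For arbitrary topological manifolds both existence and uniqueness fail \cite{KS,M}. What excludes these failures here is the o-minimal Hauptvermutung.

\begin{theorem}
Let $h:P\to Q$ be a definable homeomorphism between polyhedra which carries semilinear sets $P_1,\dots,P_s\subset P$ onto semilinear sets $Q_1,\dots,Q_s$. Then some PL homeomorphism $P\to Q$ carries each $P_i$ onto $Q_i$.
\end{theorem}

Theorem 3 is due to Shiota and Yokoi \cite{SY} in the real subanalytic case, to Coste \cite{C1} in the semialgebraic case over any real closed field, and to Shiota in o-minimal structures over $\R$ \cite{S1} and in general \cite{S3}. As explained in \cite{S2}, the real proofs use Cairns--Whitehead approximation, which fails over non-Archimedean fields. The seventy-page paper \cite{S3} proceeds instead by making a definable function on a polyhedron PL by a homeomorphism {\it of that polyhedron}. The noncompact case of Theorems 1 and 2 is obtained in \cite{S4} from the existence and uniqueness of ``standard'' triangulations of noncompact sets. This takes three further sections and uses the proofs in \cite{S3} as well as its results.

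We use no result of \cite{S3} or \cite{S4}. There are two simplifications. First, a manifold has a definable one-point compactification, and $N$ is what remains when a regular neighborhood of the added point is removed. So Theorems 1 and 2 follow directly from Theorem 3 (Section 3).

Second, Theorem 3 has a short proof by induction on the dimension $n$ (Sections 4 and 5). Two triangulations of a set are PL homeomorphic as soon as one function with fibers of dimension $<n$ is PL in both, because simplices can then be cut into slabs that are PL balls. Given arbitrary triangulations, take such a function $f_i$ for each, $i=1,2$. The map $(f_1,f_2)$ need not be triangulable. However, the usual proof of the triangulation of functions yields a single function $\ell$ such that both $(f_1,\ell)$ and $(f_2,\ell)$ factor through PL maps to the plane. The two-dimensional case then lets us pass from $f_1$ to $\ell$ and from $\ell$ to $f_2$ without changing the polyhedron. No differentiability, approximation or isotopy is involved.

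To our knowledge this comparison through $\ell$ is new. The other ingredients adapt known ideas. The use of regular neighborhoods and the Alexander trick to prove the Hauptvermutung comes from \cite{SY,S2,S3}. Lemma 4 is the inductive step of the triangulation theorem \cite[Ch.~8]{D}. The polynomial change of coordinates in Lemma 5 and the triangulation of functions in families in Lemma 7 are taken from Coste \cite{C2,C3}; for the invariance of semialgebraic links see \cite{CK}. Homeomorphisms are lifted through cellular maps in \cite[Lemma 6]{S4}, and Lemma 9 contains a formula for the simplicial case. The local statement $(*)$ in Section 3 is proved as in \cite{BB} and \cite[\S3]{S4}. We do not treat the other results of \cite{S4}, on $C^r$ manifolds with $r>0$ and on standard triangulations of arbitrary definable sets.

\section{Definitions and facts quoted from \cite{C3}, \cite{D} and \cite{RS}}

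Complexes are finite and their cells are convex polytopes. If $a$ is a vertex of a simplicial complex $K$, then $x_a$ is the corresponding barycentric coordinate of $x\in|K|$. The fiber over $y$ of a subset $A$ of a product is written $A_y$.

\medskip\noindent
{\it Definition.} Let $X$ be a compact definable set and $\A$ a finite family of definable subsets. A {\it triangulation} of $(X,\A)$ is a definable homeomorphism $\alpha:P\to X$ from a polyhedron such that $\alpha^{-1}(A)$ is semilinear for all $A\in\A$. It {\it linearizes} a function $f$ on $X$ if $f\alpha$ is PL. Two triangulations $\alpha_i:P_i\to X$ are {\it equivalent}, written $\alpha_1\sim\alpha_2$, if some PL homeomorphism $P_1\to P_2$ carries $\alpha_1^{-1}(A)$ onto $\alpha_2^{-1}(A)$ for all $A\in\A$. Theorem 3 says that any two triangulations of $(X,\A)$ are equivalent.

\medskip\noindent
{\it Definition.} The {\it exterior} of a vertex $v$ of $K$ is $\Ext(K,v)=\{x\in|K|:x_v\le1/2\}$.

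\medskip
We use freely the monotonicity theorem, cell decomposition, the formula for the dimension of a set in terms of its fibers, and the invariance of dimension and Euler characteristic under definable bijections \cite[Chs.~3, 4]{D}. We also need the following.

\begin{fact}[{\cite[Chs.~4, 6, 8]{D}}]\leavevmode
\begin{enumerate}
\item[\rm(a)] $\dim(\overline A-A)<\dim A$ for every nonempty definable set $A$.
\item[\rm(b)] Definable continuous images of compact definable sets are compact. Hence a definable continuous bijection with compact domain is a homeomorphism, and so is a definable bijection with compact graph.
\item[\rm(c)] A bounded definable map on $X\times(0,1]$ which is continuous on each $X\times\{r\}$ is continuous on $X\times(0,\epsilon]$ for some $\epsilon>0$.
\item[\rm(d)] Every pair $(X,\A)$ as above has a triangulation.
\item[\rm(e)] A definable continuous function on a closed definable subset of a definable set $X$ has a definable continuous extension to $X$.
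\end{enumerate}
\end{fact}

\begin{fact}[{\cite[Ch.~5]{C3}}]
The germs at $0^+$ of definable functions form an o-minimal elementary extension $R^*$ of $R$. A formula holds for a tuple of germs if and only if it holds for their values at all small $r>0$.
\end{fact}

The next fact is finite linear algebra, valid over any ordered field.

\begin{fact}[{\cite[Chs.~1, 2]{RS}}]\leavevmode
\begin{enumerate}
\item[\rm(a)] Given a PL map $p$ on a polyhedron $P$ and finitely many semilinear subsets of $P$, there are simplicial decompositions of $P$ and $p(P)$ for which $p$ is simplicial and the subsets are unions of open simplices.
\item[\rm(b)] Cells are PL balls. The link of a point of a polyhedron is a local PL invariant. An isomorphism between the face posets of two cell complexes is induced by a PL homeomorphism.
\item[\rm(c)] {\rm(Alexander trick.)} A PL homeomorphism between the boundaries of two PL balls extends to the balls.
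\end{enumerate}
\end{fact}

Recall that a cell complex {\it collapses} to a subcomplex if the latter is reached by repeatedly deleting a cell together with a facet that is a proper face of no other remaining cell.

\begin{fact}[{\cite[Chs.~2, 3]{RS}} and the classification of surfaces]\leavevmode
\begin{enumerate}
\item[\rm(a)] {\rm(Collars.)} Attaching $\partial N\times[0,1]$ to a compact PL manifold $N$ along $\partial N\times\{0\}$ gives a polyhedron PL homeomorphic to $N$.
\item[\rm(b)] {\rm(Uniqueness of regular neighborhoods of a point.)} If $(|K|,v)$ and $(|K'|,v')$ are PL homeomorphic, so are $\Ext(K,v)$ and $\Ext(K',v')$.
\item[\rm(c)] A cell complex which is a PL manifold and collapses to a PL ball is a PL ball.
\item[\rm(d)] If two PL $n$-balls intersect in a PL $(n-1)$-ball contained in both boundaries, their union is a PL ball.
\item[\rm(e)] A compact connected PL manifold of dimension $1$ or $2$ with nonempty boundary and Euler characteristic $1$ is a PL ball.
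\end{enumerate}
\end{fact}

Fact 2.4 is classical over $\R$ and transfers to $R$, with connectedness understood combinatorially. Indeed, two complexes are PL homeomorphic exactly when they have isomorphic subdivisions. The existence of a cell complex and a subdivision of prescribed combinatorial types is a first-order sentence about the ordered field. By the Tarski--Seidenberg principle and Fact 2.3(b), every complex over $R$ therefore has a real copy with the same face poset, and each hypothesis and conclusion in Fact 2.4 holds over $R$ if and only if it holds for the copies.

\section{Theorems 1 and 2 under Theorem 3}

In this section we assume Theorem 3. We begin with a local statement.

\medskip\noindent
$(*)$ {\it If a point $x$ of a polyhedron $P$ has a neighborhood definably homeomorphic to an open subset of $R^m$, then its link is a PL $(m-1)$-sphere.}

\medskip\noindent
To see this, choose a neighborhood $V$ of $x$ such that $(V,x)$ is definably homeomorphic to an $m$-cube with its center. Let $\alpha:P'\to P$ be a triangulation of $(P,\{V,\{x\}\})$ and put $x'=\alpha^{-1}(x)$. By Theorem 3, $(P,x)$ is PL homeomorphic to $(P',x')$, and $(\alpha^{-1}(V),x')$ is PL homeomorphic to the cube with its center. This proves $(*)$.

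\begin{proof}[Proof of Theorem 2 under Theorem 3]
{\it Existence.} Every point of $M$ has a compact definable neighborhood, so $D=\overline M-M$ is closed. If $D\ne\emptyset$, replace $M$ by the graph of $1/\mathrm{dist}(\cdot,D)$ on $M$. Then $M$ is closed in its ambient space, and inverse stereographic projection identifies it with a compact definable set minus one point. (This point is isolated exactly when $M$ is compact.) After triangulating, we may assume that $M=|K|-\{v\}$ for a vertex $v$ of a simplicial complex $K$.

Put $N=\Ext(K,v)$ and $L=\lk(v,K)$. By $(*)$, the link of every point other than $v$ is a PL $(m-1)$-sphere. For a vertex $w$ of $L$ we have $\lk(w,L)=\lk(v,\lk(w,K))$, so $|L|$ is a closed PL $(m-1)$-manifold, possibly empty. By Fact 2.3(b), the part of the star of $v$ where $x_v\le1/2$ is PL homeomorphic to $|L|\times[0,1]$, with ends $|L|$ and $\{x_v=1/2\}$. Thus $N$ is a compact PL manifold with boundary $\{x_v=1/2\}$, which is empty exactly when $v$ is isolated. Doubling $x_v$ along the segments from $|L|$ to $v$ gives a semialgebraic homeomorphism from $\Int N=\{x_v<1/2\}$ onto $\{x_v<1\}=M$.

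{\it Uniqueness.} Let $N'$ be a compact PL manifold whose interior is definably homeomorphic to $M$. Attach to a simplicial decomposition of $N'$ the cone over $\partial N'$ with a new vertex $v'$, and call the result $K'$. By Fact 2.4(a), $\Ext(K',v')$ is PL homeomorphic to $N'$. Doubling $x_{v'}$ therefore identifies $\Int N'$ with $|K'|-\{v'\}$, and we obtain a definable homeomorphism
\[
|K|-\{v\}\longrightarrow|K'|-\{v'\}.
\]
This map and its inverse preserve compact definable subsets. These are the complements of the definable open neighborhoods of $v$ and of $v'$. So the map extends to a definable homeomorphism $(|K|,v)\to(|K'|,v')$. By Theorem 3 the two pairs are PL homeomorphic, and by Fact 2.4(b) so are $N$ and $N'$.
\end{proof}

\begin{proof}[Proof of Theorem 1 under Theorem 3]
The structure $S(M)$ is o-minimal. A tame chart need not belong to it, so we first check that $M$ is a definable manifold in $S(M)$. Let $\psi:U\to\R^m$ be a tame chart at $x$. Take a closed Euclidean ball $B$ centered at $x$ so small that $V=M\cap B$ is compact and contained in $U$. Then $V=U\cap B$, so $S(V)$ is contained in both $S(M)$ and $S(\graph\psi)$. Triangulate $V$ in $S(V)$, with $x$ as a vertex. By $(*)$, applied in $S(\graph\psi)$, the link of this vertex is a PL sphere. Its open star thus gives a chart at $x$ which is definable in $S(V)\subset S(M)$.

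Theorem 2 now gives $N$ and a homeomorphism $M\to\Int N$ which is definable in $S(M)$, hence tame. If $\phi:M\to\Int N'$ is another tame homeomorphism, then both homeomorphisms and the charts just found are definable in $S(\graph\phi)\supset S(M)$. By Theorem 2 in that structure, $N$ and $N'$ are PL homeomorphic.
\end{proof}

\section{Lemmas for Theorem 3}

\begin{lemma}[Lifts of triangulations]
Let $Y$ be a compact definable set, $I=[a,b]$ an interval, and $\A$ a finite family of definable subsets of $Y\times I$. Suppose that there is a closed definable set $F\subset Y\times I$ such that every $F_y$ is finite and contains the boundary in $R$ of $A_y$ for all $A\in\A$. Then there is a finite family $\B$ of definable subsets of $Y$ with the following property. For each triangulation $\beta:Q\to Y$ of $(Y,\B)$, there is a triangulation $\alpha:Q\times I\to Y\times I$ of $(Y\times I,\A)$ of the form $\alpha(z,s)=(\beta(z),\alpha_z(s))$.
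\end{lemma}

\begin{proof}[Proof of Lemma 4]
We first cover $F$ by graphs of continuous functions on all of $Y$. Decompose $F$ into o-minimal cells and triangulate $Y$ together with their projections. In this triangulation, $F$ is a finite union of graphs of definable continuous functions $\xi$ on open simplices $\Int\sigma$. The limit values of $\xi$ at a point $z\in\sigma$ form a subset of $F_z$, nonempty by Fact 2.1(b). This subset is convex, being the intersection of the intervals $\overline{\xi(U\cap\Int\sigma)}$ over the balls $U$ centered at $z$. So it is one point, and by Fact 2.1(b) $\xi$ extends continuously to $\sigma$. Extend it further to a function $Y\to I$ by Fact 2.1(e) and truncation. Adding the constants $a,b$ and sorting the values at each point, we get definable continuous functions $a=\xi_0\le\dots\le\xi_r=b$ on $Y$ whose graphs cover $F$. Let $\B$ consist of the sets
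\[
\{y:\xi_j(y)=\xi_{j+1}(y)\},\quad \{y:\xi_j(y)\in A_y\},\quad
\{y:\tfrac12(\xi_j(y)+\xi_{j+1}(y))\in A_y\}
\]
for all $j$ and all $A\in\A$.

Given $\beta$, use it to identify $Y$ with $Q$. Take a simplicial decomposition of $Q$ in which the members of $\B$ are unions of open simplices. Let $\eta_j$ be the function which agrees with $\xi_j$ at all barycenters and is affine on the simplices of the barycentric subdivision. Then $a=\eta_0\le\dots\le\eta_r=b$. If $\xi_j=\xi_{j+1}$ on an open simplex $\Int\sigma$, this equality holds on $\sigma$, and $\eta_j=\eta_{j+1}$ on $\sigma$. Otherwise $\xi_j<\xi_{j+1}$ on $\Int\sigma$, in particular at the barycenter, and so $\eta_j<\eta_{j+1}$ on $\Int\sigma$. Hence
\[
\alpha\bigl(z,(1-u)\eta_j(z)+u\eta_{j+1}(z)\bigr)=\bigl(z,(1-u)\xi_j(z)+u\xi_{j+1}(z)\bigr),\qquad 0\le u\le1,
\]
defines a bijection of $Q\times I$. Its graph is a finite union of definable continuous images of $Q\times[0,1]$, so $\alpha$ is a homeomorphism. By the choice of $\B$, each $\alpha^{-1}(A)$ is a union of graphs $\{s=\eta_j(z)\}$ and bands $\{\eta_j(z)<s<\eta_{j+1}(z)\}$ over open simplices. It is therefore semilinear.
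\end{proof}

Call a definable function {\it thin} on a definable set $E$ if each of its fibers meets $E$ in a set of dimension less than $\dim E$. It is important in the next lemma that $\ell$ does not depend on the first coordinate.

\begin{lemma}[The auxiliary function]
Let $Z\subset R\times R^k$ be a compact definable set, $\A$ a finite family of definable subsets of $Z$, and $E\subset R^k$ a definable set of positive dimension. Then there are a definable continuous function $\ell:R^k\to R$, thin on $E$, and a triangulation $\gamma=(\gamma_0,\gamma_1):P\to Z\subset R\times R^k$ of $(Z,\A)$ such that
\begin{enumerate}
\item[\rm(i)] $\gamma_0:P\to R$ is PL;
\item[\rm(ii)] $\ell\gamma_1=\psi p$ for some PL map $p:P\to R^2$ and some definable continuous function $\psi$ on $p(P)$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma 5]
We use induction on $k\ge1$, and we may assume $Z\in\A$. Let $G$ be the set of $(t,x)\in R\times R^k$ such that $x$ lies on the boundary in $R^k$ of some $A_t$, $A\in\A$. If $\dim E<k$, add $R\times E$ to $G$. All $G_t$ have dimension $<k$, so $\dim G\le k$ and $\dim(\overline G-G)<k$. Thus the closed set $F=\overline G$ also satisfies $\dim F_t<k$ for all $t$.

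Write $x=(y,s)\in R^{k-1}\times R$. Let $C$ be the space of polynomial maps $c:R\to R^{k-1}$ of degree $\le k$, so that $\dim C=(k+1)(k-1)$. Call $c$ {\it bad} if $\{s:(y+c(s),s)\in F_t\}$ is infinite for some $(t,y)$. Consider
\[
W=\{(c,t,y,s_0,\dots,s_k):s_0<\dots<s_k,\ (y+c(s_j),s_j)\in F_t\text{ for all }j\}.
\]
By Lagrange interpolation, an element of $W$ is determined by $t$, $y$ and the $k+1$ points $(y+c(s_j),s_j)$ of $F_t$. Hence
\[
\dim W\le k+(k+1)(k-1)=k+\dim C.
\]
The fiber of $W$ over a bad $c$ has dimension at least $k+1$. So some $c$ is not bad. The change of coordinates $(y,s)\mapsto(y-c(s),s)$ of $R^k$ does not affect the assertion of the lemma. After making it, $F$ has finite fibers over $R\times R^{k-1}$.

Choose a closed box $Y\subset R\times R^{k-1}$ and a closed interval $I$ with $Z\subset Y\times I$. If $s$ is a boundary point of $A_{(t,y)}$, then $(y,s)$ is a boundary point of $A_t$. So Lemma 4 applies, with $F\cap(Y\times I)$, and gives a family $\B$. For a triangulation $\beta:Q\to Y$ of $(Y,\B)$, to be chosen now, let $\alpha$ be its lift and let $\gamma$ be the restriction of $\alpha$ to the polyhedron $P=\alpha^{-1}(Z)\subset Q\times I$.

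If $k=1$, then $Y$ is an interval and we take $\beta=\id$. The lemma holds with $\ell=\id$, with $p$ the inclusion $P\subset R^2$, and with $\psi=\gamma_1$.

If $k>1$, put $q(y,s)=y$. Either $\dim E<k$ and $q|_E$ has finite fibers, or $\dim E=k$ and $\dim q(E)=k-1$. In both cases $\dim q(E)>0$, and the fibers of $q|_E$ have dimension at most $\dim E-\dim q(E)$. The induction hypothesis for $Y$, $\B$ and $q(E)$ gives a function $\ell'$, a triangulation $\beta$, and maps $p'$ and $\psi$. Then $\ell=\ell'q$ is thin on $E$, and (i) and (ii) hold with $p(z,s)=p'(z)$.
\end{proof}

Applying (i) to $Z=\{(f(x),x):x\in X\}$, we recover the triangulation of functions \cite{C2,C3}. Note that it says nothing about the PL type of the polyhedron.

\begin{corollary}
Every definable continuous function $f$ on a compact definable set $X$ is linearized by some triangulation of $(X,\A)$, for any finite family $\A$ of definable subsets.\qed
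\end{corollary}

\begin{lemma}[Invariance of links]
Let $x$ and $x'$ be points of two polyhedra, and let $h$ be a definable homeomorphism between neighborhoods of them with $h(x)=x'$. Then the links of $x$ and $x'$ are definably homeomorphic.
\end{lemma}

\begin{proof}[Proof of Lemma 7]
We may assume that both points are at the origin and are not isolated. Choose links $L$ and $L'$ whose cones $C$ and $C'$ satisfy $h(C)\subset C'$. For $u\in L$ and $0<r\le1$, define $g(u,r)>0$ by $h(ru)\in g(u,r)L'$. The function $g$ is definable and continuous, and it tends to $0$ with $r$, uniformly in $u$.

Let $\rho\in R^*$ be the germ of the identity. Apply Corollary 6 over $R^*$ to $g(\cdot,\rho)$. This function becomes affine on the simplices of a complex $T$, which we realize as a subcomplex of a standard simplex. By Fact 2.2 we get a definable family of homeomorphisms $\alpha_r:|T|\to L$ over $R$, $0<r\le\epsilon$, such that
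\[
g(\alpha_r(z),r)=\sum_a z_a\,g_a(r),\qquad\text{where } g_a(r)=g(\alpha_r(a),r)
\]
and $a$ runs over the vertices of $T$. Each $g_a$ is positive and tends to $0$ with $r$. After decreasing $\epsilon$, each $g_a$ is continuous and strictly increasing by the monotonicity theorem, and $\alpha_r(z)$ is continuous in $(z,r)$ by Fact 2.1(c).

Choose $\delta>0$ with $\delta<\min_a g_a(\epsilon)$ and $\delta L'\subset h(\epsilon C)$. The set
\[
\Bigl\{(z,r)\in|T|\times(0,\epsilon]:\sum_a z_a\,g_a(r)=\delta\Bigr\}
\]
is compact. It projects bijectively onto $|T|$, since the sum is strictly increasing in $r$. It is also mapped bijectively onto $\delta L'$ by $(z,r)\mapsto h(r\alpha_r(z))$. Both maps are continuous, so $L'$ is definably homeomorphic to $|T|$ and hence to $L$.
\end{proof}

Let $H(n)$ denote Theorem 3 for polyhedra of dimension at most $n$.

\begin{lemma}[Recognition of balls]
Let $n\ge1$ and assume $H(n-1)$. Let $h:B\to\sigma$ be a definable homeomorphism from a polyhedron onto an $n$-simplex. Suppose that $n\le2$, or that $g=\lambda h$ is PL for some nonconstant affine function $\lambda$ on $\sigma$. Then $B$ is a PL ball with boundary $h^{-1}(\partial\sigma)$.
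\end{lemma}

\begin{proof}[Proof of Lemma 8]
By Lemma 7 and $H(n-1)$, a definable homeomorphism of $n$-dimensional polyhedra preserves the PL types of links. In particular:

\medskip\noindent
$(**)$ {\it A polyhedron definably homeomorphic to a convex $n$-cell is a PL manifold, and its boundary corresponds to the boundary of the cell.}

\medskip\noindent
This applies to $B$, which is also definably connected and has Euler characteristic $1$. So Fact 2.4(e) settles the case $n\le2$.

In the other case, choose a simplicial decomposition $T$ of $B$ such that $g$ is affine on each simplex. Let $c_0<c_2<\dots<c_{2r}$ be the values of $g$ at the vertices, and choose $c_{2i+1}\in(c_{2i},c_{2i+2})$. Each level $g^{-1}(c_j)$ is definably homeomorphic to a convex cell of dimension $<n$, so it is a PL ball by $H(n-1)$. For $i<j$, the polyhedron $g^{-1}[c_i,c_j]$ is a PL $n$-manifold with both end levels in its boundary, by $(**)$.

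Let $J=[c_j,c_{j+1}]$, and let $c$ and $c'$ be its endpoints of even and odd index respectively. The slab $g^{-1}(J)$ is a cell complex. Its cells not contained in $g^{-1}(c)$ come in pairs
\[
\tau\cap g^{-1}(J)\ \supset\ \tau\cap g^{-1}(c'),
\]
one pair for each $\tau\in T$ that meets $g^{-1}(c')$, and the second cell is a facet of the first. Deleting these pairs in order of decreasing dimension collapses the slab to the ball $g^{-1}(c)$. By Fact 2.4(c) the slab is a PL ball.

For $0<j<2r$, the manifolds $g^{-1}[c_0,c_j]$ and $g^{-1}[c_j,c_{j+1}]$ intersect in the $(n-1)$-ball $g^{-1}(c_j)$, which lies in both boundaries. By Fact 2.4(d) and induction on $j$, $B$ is a PL ball.
\end{proof}

\begin{lemma}[Functions that factor through the plane]
Assume $H(2)$. Let $P$ be a polyhedron with finitely many given semilinear subsets, $p:P\to R^2$ a PL map, and $\psi$ a definable continuous function on $p(P)$. Then there is a definable homeomorphism $\Theta$ of $P$, carrying each given subset onto itself, such that $\psi p\Theta$ is PL.
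\end{lemma}

\begin{proof}[Proof of Lemma 9]
Make $p$ a simplicial map $K\to L$, where $|L|=p(P)$ and the given subsets are unions of open simplices of $K$. By Corollary 6, some triangulation $\beta:Q\to|L|$ of $(|L|,L)$ linearizes $\psi$. By $H(2)$ there is a PL homeomorphism $e:|L|\to Q$ with $e(\sigma)=\beta^{-1}(\sigma)$ for all $\sigma\in L$. Then $\theta=\beta e$ carries each open simplex of $L$ onto itself, and $\psi\theta$ is PL.

We lift $\theta$ in barycentric coordinates. For $x\in P$ and a vertex $a$ of $K$, put $y=p(x)$, $b=p(a)$ and
\[
\Theta(x)_a=\frac{x_a}{y_b}\,\theta(y)_b\quad\text{if }y_b>0,\qquad \Theta(x)_a=0\quad\text{if }y_b=0.
\]
We have $y_b=\sum_{p(a')=b}x_{a'}$, and $\theta(y)_b=0$ exactly when $y_b=0$. So $\Theta(x)$ lies in the same open simplex as $x$, and $p\Theta=\theta p$. Continuity where $y_b=0$ follows from $0\le\Theta(x)_a\le\theta(y)_b$. The same formula with $\theta^{-1}$ gives the inverse of $\Theta$. Finally, $\psi p\Theta=(\psi\theta)p$ is PL.
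\end{proof}

\section{Proof of Theorem 3}

We prove $H(n)$ by induction on $n$. The case $n=0$ is trivial. Assume $H(n-1)$, let $X\subset R^k$ be a compact definable set of dimension $n\ge1$, and let $\A$ be a finite family of definable subsets of $X$.

\medskip\noindent
{\bf Statement 10.} {\it Two triangulations $\alpha_1,\alpha_2$ of $(X,\A)$ are equivalent if $n\le2$, or if both linearize one function $f$ which is thin on $X$.}

\begin{proof}[Proof of Statement 10]
If $n\le2$, put $f=0$. For $i=1,2$, choose a simplicial decomposition $K_i$ of the domain of $\alpha_i$ such that $f\alpha_i$ is affine on each simplex and the sets $\alpha_i^{-1}(A)$ are unions of open simplices. By Corollary 6 there is a triangulation $\gamma:P\to X$ which linearizes $f$ and for which all the sets $\gamma^{-1}\alpha_i(\sigma)$, $\sigma\in K_i$, $i=1,2$, are polyhedra. It is a triangulation of $(X,\A)$.

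Fix $i$ and put $h=\alpha_i^{-1}\gamma$. For each $\sigma\in K_i$, the polyhedron $h^{-1}(\sigma)$ is a PL ball with boundary $h^{-1}(\partial\sigma)$. If $\dim\sigma<n$, this follows from $H(n-1)$. If $\dim\sigma=n$, it follows from Lemma 8; when $n>2$ we take $\lambda=f\alpha_i|_\sigma$, which is nonconstant because $f$ is thin. The Alexander trick, applied skeleton by skeleton, now gives a PL homeomorphism $|K_i|\to P$ carrying each $\sigma$ onto $h^{-1}(\sigma)$. It carries $\alpha_i^{-1}(A)$ onto $\gamma^{-1}(A)$ for all $A\in\A$. Hence $\alpha_1\sim\gamma\sim\alpha_2$.
\end{proof}

\begin{proof}[End of the proof of Theorem 3]
By Statement 10 we may assume $n\ge3$, so that $H(2)$ holds. Let $\alpha_i:Q_i\to X$, $i=1,2$, be any two triangulations of $(X,\A)$. Assign distinct values to the vertices of a simplicial decomposition of $Q_i$, negative for $i=1$ and positive for $i=2$, and interpolate affinely. This defines thin functions $f_1<0<f_2$ on $X$ such that $\alpha_i$ linearizes $f_i$.

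The graphs $Z_i=\{(f_i(x),x):x\in X\}$ are disjoint copies of $X$ in $R\times R^k$. Apply Lemma 5 to $Z=Z_1\cup Z_2$ and $E=X$, with the family consisting of $Z_1$, $Z_2$ and the copies in them of the members of $\A$. We obtain $\ell$, $\gamma=(\gamma_0,\gamma_1)$, $p$ and $\psi$. Put $P_i=\gamma^{-1}(Z_i)$ and $\beta_i=\gamma_1|_{P_i}$. Then $\beta_i:P_i\to X$ is a triangulation of $(X,\A)$, and on $P_i$ we have
\[
f_i\beta_i=\gamma_0,\qquad \ell\beta_i=\psi p.
\]
The first equality shows that $\beta_i$ linearizes $f_i$, so $\alpha_i\sim\beta_i$ by Statement 10. By the second equality and Lemma 9, there is a definable homeomorphism $\Theta_i$ of $P_i$ which preserves the sets $\beta_i^{-1}(A)$ and for which $\beta_i\Theta_i$ linearizes $\ell$. The identity map of $P_i$ shows that $\beta_i\sim\beta_i\Theta_i$. Since $\ell$ is thin on $X$, Statement 10 also gives $\beta_1\Theta_1\sim\beta_2\Theta_2$. Altogether
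\[
\alpha_1\sim\beta_1\sim\beta_1\Theta_1\sim\beta_2\Theta_2\sim\beta_2\sim\alpha_2 .
\]
This proves Theorem 3, and with it Theorems 1 and 2.
\end{proof}

\end{document}
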